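# Continuity of the Magnetization in the Two-dimensional Blume-Capel Model with a Random Crystal Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice Blume-Capel model with independent random crystal fields is treated without approximation. We prove that, for any amount of randomness and at every positive temperature, the spontaneous magnetization is a continuous function of the temperature and of the field distribution. It vanishes on the boundary of the ordered phase, where the susceptibility is infinite. This establishes the absence of first-order transitions predicted by Hui and Berker and found for this model by Branco and Boechat. The Aizenman-Wehr theorem gives continuity of the quadrupole moment, but not of the magnetization. At zero temperature the prediction fails: for the bimodal distribution, on an interval of concentrations ending at the site percolation threshold, the magnetization jumps at $\Delta=4J$.

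## I. Introduction

The Blume-Capel (BC) model [1] is a ferromagnet in which a line of continuous transitions turns into a first-order line. Its spins take the values $S_x=0,\pm1$, and with a site-dependent crystal field its Hamiltonian is

$$
\mathcal H=-J\sum_{\langle x,y\rangle}S_xS_y+\sum_x\Delta_xS_x^2,\qquad J>0. \tag{1}
$$

The state $0$ can stand for a $^3$He atom in a $^3$He-$^4$He mixture [2], and quenched random fields then represent a porous host [3]. Here the lattice is $\mathbb Z^2$ and the $\Delta_x$ are independent, with a common law $\mathcal P$. The main example is

$$
\mathcal P=p\,\delta_{-\Delta}+(1-p)\,\delta_{\Delta}. \tag{2}
$$

Let $\mathbb E$ denote the average over the fields and $\langle\cdot\rangle$ the infinite-volume plus state. The order parameters are $m=\mathbb E\langle S_0\rangle$ and $q=\mathbb E\langle S_0^2\rangle$. A transition is of first order if either of them jumps.

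Domain arguments predict that, in two dimensions, any randomness makes a symmetry-breaking transition continuous [4]. Branco and Boechat [5] tested this for Eq. (2) with a truncated renormalization group on a hierarchical lattice, and found no jump in $m$ or $q$. They also found a continuous transition at $T=0$, at a value of $\Delta/J$ that diverges as $p$ approaches the site percolation threshold $p_c$. Later simulations support Ising-like behavior at positive temperature [6].

The rigorous results for this model do not reach $m$. Aizenman and Wehr [7] proved continuity of the density conjugate to the random parameter, which here is $q$. The quantitative versions of their theorem [8] concern such densities too. Chayes and Shtengel [9] deduced that the magnetization of random-bond Potts models vanishes at self-dual points, but no such duality is available for Eq. (1). For the pure BC model, Gunaratnam, Krachun and Panagiotis [10] related the order of the transition to crossing probabilities, following Ref. [11]. That method conditions on rare events, which in a random system biases the fields.

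The present work proves that $m$ is continuous at all $T>0$, for every nondegenerate $\mathcal P$ with finite mean. It also shows that the restriction to $T>0$ is necessary.

Several ingredients come from earlier work. Our graphical representation modifies that of Graham and Grimmett [12]. We use the crossing theorem of Köhler-Schindler and Tassion [13], and Lemma 2 is a form of the Aizenman-Wehr argument. The detours in Lemma 3 are modeled on the polygons of Ding and Wirth [14]. The idea of setting a geometric gain against the Aizenman-Wehr bound comes from the random-field Ising model [15]. The finite-size criterion is of the type used by Wouts [16].

Section II sets up the representation and two preliminary estimates. Section III states and proves the theorems, and Section IV collects the conclusions.

## II. Formalism

Put $\beta=1/kT$, $\eta_x=-\beta\Delta_x$, $\psi_x=S_x^2$, $a=e^{\beta J}-1$ and $b=e^{\beta J}+1$. From now on "fields" means the $\eta_x$. Each bond weight can be written as

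$$
e^{\beta JS_xS_y}=e^{-\beta J}\left[1+a\,b^{\psi_x\psi_y}\,\mathbf 1\{S_xS_y\neq-1\}\right]. \tag{3}
$$

Call a bond *open* if the second term is selected, and a site open if $\psi_x=1$. A bond is *active* if it and both its ends are open. *Clusters* are the components of open sites joined by active bonds, and $\leftrightarrow$ denotes connection in this sense. A *dual path* is a path of the dual lattice that crosses only inactive bonds. Summing over the signs of the spins leaves the weight

$$
e^{\sum_x\eta_x\psi_x}\;a^{\#\text{open bonds}}\;b^{\#\text{active bonds}}\;2^{\#\text{finite clusters}}. \tag{4}
$$

For a finite set $D$ of sites and bonds, let $\phi^0_D$ (free) and $\phi^1_D$ (wired) be the resulting probability measures when everything outside $D$ is closed or open, respectively. We write $\Phi=\mathbb E\phi$ for averaged measures.

Unlike in Ref. [12], a bond next to a vacancy may be open, and this makes the measure monotone. Given everything else, the odds that a bond is open are $a$ if one end is closed, $ab/2$ if its ends are open but not otherwise connected, and $ab$ if they are connected. The odds that a site $x$ is open are

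$$
2e^{\eta_x}(b/2)^d\,2^{d-j}, \tag{5}
$$

where $d$ open bonds lead from $x$ to open neighbors, which lie in $j$ different clusters when $x$ is closed. Both $d$ and $d-j$ increase with the configuration, and $b>2$. Hence all these odds are increasing.

The Holley and FKG inequalities [17] now give the usual consequences.

- Each $\phi_D^0$ and $\phi_D^1$, even conditioned on the states of any sites and bonds, is positively associated. It increases stochastically with the fields and with the conditioned states.
- Given the states outside $D'\subset D$, the law in $D'$ lies between $\phi^0_{D'}$ and $\phi^1_{D'}$. Thus $\phi^0_D$ increases and $\phi^1_D$ decreases with $D$, to limits $\phi^0\le\phi^1$.
- By Harris' inequality for the fields, the averaged measures are positively associated too.

Let $\Lambda_n(z)$ be the set of sites and bonds in $z+[-n,n]^2$, and $A_n(z)$ the annulus $n\le|x-z|_\infty\le2n$. We omit $z$ when it is the origin. Wired conditions represent plus conditions, so

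$$
\begin{gathered}
m=\Phi^1(0\leftrightarrow\infty)=\inf_D\Phi^1_D(0\leftrightarrow\infty),\\
\Phi^1(0\leftrightarrow x)\le\mathbb E\langle S_0S_x\rangle\le\Phi^1(0\leftrightarrow\partial\Lambda_{|x|_\infty}).
\end{gathered} \tag{6}
$$

Let $\mathcal O_n(z)$ be the event that an active circuit in $A_n(z)$ surrounds $z$, and $\mathcal D_n(z)$ the same event for a dual circuit. Thus $\mathcal D_n$ fails exactly when $\Lambda_n\leftrightarrow\partial\Lambda_{2n}$. Two such circuits intersect if their centers differ by $n$ along an axis, since their interiors overlap and neither can enclose the other.

Circuits screen in both directions. Let $\phi$ be a free or wired measure whose domain contains $\Lambda_{2n}$. If $f$ is an increasing function of the states in $\Lambda_n$, and $g$ an increasing function of those outside $\Lambda_{2n}$, then

$$
\phi(f\mid\mathcal O_n)\ge\phi^1_{\Lambda_{2n}}(f),\qquad \phi(f\mid\mathcal D_n)\le\phi^0_{\Lambda_{2n}}(f), \tag{7}
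$$

$$
\phi(g\mid\mathcal O_n)\ge\phi(g\mid\Lambda_n\text{ open}),\qquad \phi(g\mid\mathcal D_n)\le\phi(g\mid\Lambda_n\text{ closed}). \tag{8}
$$

Equation (7) remains true after conditioning on the states outside $\Lambda_{2n}$.

For the first half of Eq. (7), condition on the outermost active circuit and its exterior, which leaves a wired measure inside. For the second half, reveal the sites of $\partial\Lambda_{2n}$, their clusters, the bonds touching these clusters, and the far ends of the open ones. Every revealed neighbor of an unrevealed site or bond is closed, so the rest has a free measure. On $\mathcal D_n$, everything revealed in $\Lambda_n$ is closed. Equation (8) follows from the same explorations, run outward from $\Lambda_n$.

In the lemmas, all length scales are powers of two and limits are taken along them. Constants $c,C$ may depend on $\beta J$ and on the law of the fields, unless called absolute. Define

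$$
w_n=1-\Phi^0_{\Lambda_{4n}}(\mathcal D_n),\qquad v_n=1-\Phi^1_{\Lambda_{4n}}(\mathcal O_n),
$$

$$
W_n=-\ln\phi^0_{A_{2n}}(\mathcal O_{2n}),\qquad V_n=-\ln\phi^1_{A_{2n}}(\mathcal D_{2n}).
$$

The *dual* of a statement is obtained by exchanging open with closed, active paths with dual paths, and free with wired, and reversing the order of the fields. This also exchanges $(w,W)$ with $(v,V)$. The monotonicity and screening properties above are invariant under this exchange.

By Eq. (7), $\phi^0_{\Lambda_{4N}}(\mathcal D_n)\ge\phi^0_{\Lambda_{4N}}(\mathcal D_{2n})\,\phi^0_{\Lambda_{4n}}(\mathcal D_n)$ for $n<N$. Iterating and applying Harris' inequality gives

$$
\Phi^0_{\Lambda_{4N}}(\mathcal D_n)\ge\prod_{n\le2^k\le N}(1-w_{2^k}),\qquad
\Phi^1_{\Lambda_{4N}}(\mathcal O_n)\ge\prod_{n\le2^k\le N}(1-v_{2^k}). \tag{9}
$$

We use Theorem 1 of Ref. [13]. For each aspect ratio it provides an increasing homeomorphism $F$ of $[0,1]$ with the following property. Take any positively associated bond percolation that is invariant under the symmetries of $\mathbb Z^2$. If a rectangle of that aspect ratio is crossed the short way with probability $s$, then it is crossed the long way with probability at least $F(s)$.

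**Lemma 1.** *There is an absolute increasing homeomorphism $\Psi$ of $[0,1]$ such that, for $n\ge8$,*

$$
\Phi^0_{\Lambda_{10n}}(\mathcal O_n)\ge\Psi(w_n),\qquad \Phi^0(\mathcal O_n)\ge\Psi\big(1-\Phi^0(\mathcal D_n)\big).
$$

*The dual inequalities also hold, and $\Phi^0$ is ergodic.*

*Proof.* A path across $A_n$ crosses one of four $4n\times n$ rectangles the short way, and long crossings of all four give a circuit. For any invariant, positively associated $Q$, the quoted theorem and positive association therefore give

$$
Q(\mathcal O_n)\ge F\big(1-Q(\mathcal D_n)^{1/4}\big)^4.
$$

On the dual lattice, using aspect ratio $8$ absorbs the offsets of half a spacing. This proves the infinite-volume inequalities.

To treat boxes, attach to every site and bond two independent Poisson processes on $\mathbb R\times[0,1]$, called births and deaths. Let $P$ be its current conditional probability of being open. It opens at a birth $(t,u)$ if $u\le P$, and closes at a death $(t,u)$ if $u\le1-P$. Running this dynamics in $D$ from time $-\infty$ produces a sample $\sigma^D$ of $\phi^0_D$. It increases with $D$, the fields and the births, and decreases with the deaths. Its limit as $D$ grows is a translation-covariant function of independent variables, so $\Phi^0$ is ergodic.

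Let $Q$ be the law of the union, over all sites $z$, of the active bonds of $\sigma^{\Lambda_{4n}(z)}$. It is invariant, and positively associated by Harris' inequality. On $\Lambda_{2n}$ it lies between $\Phi^0_{\Lambda_{4n}}$ and $\Phi^0_{\Lambda_{10n}}$, which gives the first inequality. For its dual, intersect wired samples instead. ∎

Let $\delta_e$ be the difference between the probabilities that the bond $e$ is active under $\phi^1_{\Lambda_{4n}}$ and under $\phi^0_{\Lambda_{4n}}$. Put $I_n=\sum_{e\in\Lambda_n}\mathbb E\delta_e$. The next lemma is the only place where we use that $\mathcal P$ is not a point mass.

**Lemma 2.** *We have $I_n\le Cn\min(\mathbb EW_n,\mathbb EV_n)$. Moreover, $\Phi^0$ and $\Phi^1$ give the same law, written $\Phi$, to the open sites and active bonds. In particular $I_n=o(n^2)$.*

*Proof.* Let $\delta_x$ be the corresponding difference for the event that $x$ is open. By Eq. (5), the odds of this event in the two measures are $e^{\eta_x}z^1$ and $e^{\eta_x}z^0$, where $z^0,z^1\in[2,b^4]$ do not depend on $\eta_x$. With $\zeta_x=z^1-z^0$ and $\rho(\eta)=e^\eta/(1+e^\eta)^2$, this gives

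$$
c\,\rho(\eta_x)\zeta_x\le\delta_x\le\rho(\eta_x)\zeta_x .
$$

Couple the two measures monotonically. If a bond $e$ at $x$ is active in only one configuration, then either $\psi_x$ or the number $d$ in Eq. (5) differs. When $d$ differs, the conditional probabilities that $x$ is open differ by at least $c\rho(\eta_x)$. Hence

$$
\delta_e\le C\delta_x/\rho(\eta_x)\le C\zeta_x. \tag{10}
$$

Let $G$ be the logarithm of the ratio of the wired and free partition functions of $\Lambda_{4n}$, minus its value when the fields in $\Lambda_n$ are set to zero. Then $\partial G/\partial\eta_x=\delta_x\ge0$ for $x\in\Lambda_n$.

Raising the fields in $\Lambda_n$ from $\eta$ to $\eta'$ multiplies $e^G$ by $\phi^1_{\Lambda_{4n}}(f)/\phi^0_{\Lambda_{4n}}(f)$, where $f=\exp\sum(\eta'_x-\eta_x)\psi_x$. By Eq. (7) this ratio is at most $e^{W_n}$. The dual argument, applied to $1/f$ at the fields $\eta'$, bounds it by $e^{V_n}$. Thus

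$$
|G|\le\min(W_n,V_n)\le Cn. \tag{11}
$$

The last inequality holds because each bond is closed with conditional probability at least $1/(1+ab)$.

Put $g_x=\tanh\eta_x-\mathbb E\tanh\eta_x$. The average of $g_xG$ over $\eta_x$ alone is at least $c\zeta_x$, by the lower bound on $\delta_x$. Since $W_n$ and $V_n$ are independent of the fields in $\Lambda_n$,

$$
c\sum_{x\in\Lambda_n}\mathbb E\zeta_x\le\mathbb E\Big[G\sum_{x\in\Lambda_n}g_x\Big]\le Cn\,\mathbb E\min(W_n,V_n).
$$

With Eq. (10), this is the first claim.

Now let $\delta_x^\infty=\phi^1(\psi_x)-\phi^0(\psi_x)$, so that $\delta_x^\infty\le\zeta_x$. Let $\mathbb E_t$ be the average with the extra density $\prod_{x\in\Lambda_n}(1+tg_x/n)$. Then

$$
\frac{d}{dt}\mathbb E_tG\ge\frac cn\sum_{x\in\Lambda_n}\mathbb E_t\delta_x^\infty .
$$

The second moment of the density is at most $e^{Ct^2}$. By the $L^2$ ergodic theorem, the right side is at least $cn(\mathbb E\delta_0^\infty-o(1))$, uniformly for bounded $t$. Integrating and using Eq. (11) gives $t\,\mathbb E\delta_0^\infty\le C$ for every $t$. Hence $\delta_x^\infty=0$ almost surely. By Eq. (10) the bond marginals agree too, and ordered measures with equal marginals coincide. ∎

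## III. Results

We regard $(T,\mathcal P)$ as the parameter of the model, with weak convergence for $\mathcal P$. Put $\chi=\sum_x\mathbb E\langle S_0S_x\rangle$.

**Theorem 1.** *Let $T>0$, and let $\mathcal P$ have finite mean and not be a point mass. Then $m$, $q$ and the nearest-neighbor correlation are continuous at $(T,\mathcal P)$. Exactly one of the following holds:*

- *(O) $m>0$;*
- *(D) $\mathbb E\langle S_0S_x\rangle$ decays exponentially in $|x|$;*
- *(C) $m=0$ and $\chi=\infty$.*

*Cases (O) and (D) persist under small changes of $(T,\mathcal P)$, so every such point on the boundary of the ordered phase is of type (C). In cases (O) and (D), the values of $\mathbb E\langle S_0^2\rangle$ in $\Lambda_R$ with plus and with free boundary conditions differ by at most $Ce^{-cR}$.*

This covers Eq. (2) for all $\Delta\neq0$ and $0<p<1$, and also Gaussian fields. At zero temperature we define $m_0$ from the finite-volume plus magnetization, taking $T\to0$ before the infinite-volume limit.

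**Theorem 2.** *Let $\mathcal P$ be given by Eq. (2). There is $p_1<p_c$ such that, for every $p\in(p_1,p_c]$, the magnetization $m_0$ vanishes for $\Delta>4J$ and is a positive constant for $7J/2<\Delta<4J$.*

*More generally, suppose that $p\le p_c$ and that $m_0>0$ for some $\Delta>3J$. Then $m_0$ jumps to zero at $\Delta/J=3+1/n$, for some integer $n\ge1$.*

At a first-order point one expects free boundaries to impose dual circuits and wired boundaries to impose active ones, so that $w_n$ and $v_n$ both tend to zero. Lemmas 3 and 4 exclude this, however slow the convergence. Lemma 5 then shows that order in infinite volume forces order in a finite box with free boundaries, and that property survives small perturbations.

**Lemma 3.** *If $w_n\to0$, then for every $A>0$*

$$
\mathbb EW_n\le C_A\,n\exp\Big(-A\sum_{2^k\le n}w_{2^k}\Big).
$$

*The dual statement also holds.*

*Proof.* Let $c_r(x,y)=-\ln\phi^0_{\Lambda_r(x)}(x\leftrightarrow y)$. This cost decreases with the fields, and has finite mean because $\mathbb E|\eta_0|<\infty$. With $|\cdot|$ the Euclidean length, put

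$$
\tau(r)=\max\Big\{r^{-1/2},\ \max_{r/10\le|u|\le r/2}\frac{\mathbb Ec_r(0,u)}{|u|}\Big\}.
$$

Let $\pi$ be a union of segments that have their ends at sites and length at least $r$. Cut them into pieces of length between $r/5$ and $2r/5$, and round the cut points to sites. Let $c(\pi)$ be the sum of $c_r$ over the pieces. For large $r$,

$$
\mathbb Ec(\pi)\le\tau'|\pi|,\qquad \tau'=(1+10/r)\,\tau(r).
$$

In any domain containing the boxes involved, the ends of all pieces are joined inside their boxes with probability at least $e^{-c(\pi)}$. If $\pi$ is a square of half-side at least $3r$, these paths form a closed active walk that winds around its center. The square $|x|_\infty=3n$ therefore gives

$$
\mathbb EW_n\le Cn\,\tau(r)\qquad(r\le n/2). \tag{12}
$$

We claim that, for $L$ large and $r$ large depending on $L$,

$$
\tau(512Lr)\le\tau(r)\exp\big(-c\sqrt L\,w_{512r}+C_L/r\big), \tag{13}
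$$

with $c$ absolute. To prove this, put $n=512r$ and $R=Ln$, and fix $u$ with $R/10\le|u|\le R/2$.

*Shortcuts.* If $\mathcal D_n$ fails, then $\Lambda_r(y)\leftrightarrow\Lambda_r(y')$ for some $y,y'\in r\mathbb Z^2\cap\Lambda_{2n}$ with $|y'-y|\ge n$. The number of such pairs is an absolute constant $C_0$. For one pair, the increasing event

$$
\mathcal S=\big\{\eta:\ \phi^0_{\Lambda_{4n}}\big(\Lambda_r(y)\leftrightarrow\Lambda_r(y')\big)\ge1/n\big\}
$$

therefore has probability at least $s=(w_n/C_0-1/n)_+$. After a lattice rotation, $y'-y$ has component at least $n/2$ along $u$.

Choose $M=\lceil cL^{3/2}\rceil$ disjoint boxes $\Lambda_{4n}(z_i)$. Their centers project onto the middle third of the segment $\pi_0=[0,u]$, and lie at distance between $10n$ and $h=n\sqrt L/40$ from it. Let $\mathcal S_i$ be the translate of $\mathcal S$ to the $i$th box, thinned by an independent coin so that its probability is exactly $s$. These events are independent of each other and of $c(\pi_0)$.

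*Detours.* Let $\pi_i$ consist of the squares of half-side $3r$ around $z_i+y$ and $z_i+y'$, a segment from $0$ to a corner of the first, and a segment from a corner of the second to $u$. Using $\sqrt{X^2+Y^2}\le X+Y^2/(2X)$, with $X\ge|u|/4$ and $Y\le2h$, we find

$$
|\pi_i|\le|u|-\frac n2+\frac{16h^2}{|u|}+57r\le|u|-\frac n4 .
$$

An active path from $\Lambda_r(z_i+y)$ to $\Lambda_r(z_i+y')$ meets both closed walks. So on $\mathcal S_i$ we have $c_R(0,u)\le c(\pi_i)+\ln n$. If no $\mathcal S_i$ occurs, we use $\pi_0$.

By Harris' inequality, conditioning on $\mathcal S_i$ does not increase the mean of $c(\pi_i)$. Also $\ln n\le\tau'n/8$ for large $r$. Hence

$$
\begin{aligned}
\mathbb Ec_R(0,u)&\le(1-s)^M\tau'|u|+Ms\,\tau'\Big(|u|-\frac n8\Big)\\
&\le\tau'|u|\Big(1+\frac{M^2s^2}{2}-\frac{Ms}{4L}\Big).
\end{aligned}
$$

Since $s\to0$, the last bracket is eventually at most $1-Ms/(8L)$. The term $R^{-1/2}$ in $\tau(R)$ is at most $\tau(r)/2$, so Eq. (13) follows.

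Finally, choose $L$ with $c\sqrt L\ge A\log_2(512L)$. The powers of two split into $\log_2(512L)$ geometric progressions of ratio $512L$. One of them carries at least the average share of the sum in the lemma. Iterate Eq. (13) so as to collect its terms, and apply Eq. (12). The errors $C_L/r$ are summable, and the boundedly many terms omitted at the two ends are absorbed in $C_A$.

The dual proof is the same, with dual sites and dual paths. ∎

**Lemma 4.** *The sum $w_n+v_n$ does not tend to zero.*

*Proof.* Suppose that $e_k=w_{2^k}+v_{2^k}\to0$, and put $\epsilon=1/100$. An *$(n,h)$-pair* consists of an increasing event $E^+$ and a decreasing event $E^-$, both determined by the active bonds of $\Lambda_n$, such that:

- $\Phi^1_{\Lambda_{4n}}(E^+)\ge1-\epsilon$ and $\Phi^0_{\Lambda_{4n}}(E^-)\ge1-\epsilon$;
- for any $\sigma^+\in E^+$ and $\sigma^-\in E^-$, at least $h$ bonds of $\Lambda_n$ are active in $\sigma^+$ but not in $\sigma^-$.

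If such a pair exists, a monotone coupling gives $I_n\ge h/2$. By Eq. (9), the events $\mathcal O_{n/4}((n/4,0))$ and $\mathcal D_{n/4}$ form an $(n,1)$-pair for all large $n$.

Suppose that an $(n,h)$-pair is given, that $n'/n$ is large, and that $\sum_{2n\le2^k\le2n'}e_k\le\epsilon^2$. Consider the $M$ points $z\in10n\mathbb Z^2\cap\Lambda_{n'/2}$. Let $\tilde E^\pm$ be the event that the translate $E^\pm(z)$ occurs for at least three quarters of them.

Under $\Phi^1_{\Lambda_{4n'}}$, each $\mathcal O_{2n}(z)$ fails with probability at most $\epsilon^2$, by Eq. (9). Let $X$ count the points at which $\mathcal O_{2n}(z)$ occurs but $E^+(z)$ fails. Equation (7) and the independence of the fields in the disjoint boxes $\Lambda_{4n}(z)$ bound the mean of $X^2$ by $\epsilon M+\epsilon^2M^2$.

If $\tilde E^+$ fails, then at least $M/8$ circuits are missing or $X\ge M/8$. For $M\ge300$, this has probability at most

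$$
8\epsilon^2+64(\epsilon^2+\epsilon/M)\le\epsilon .
$$

The dual estimate holds for $\tilde E^-$. Any two sets containing three quarters of the points share half of them. So $\tilde E^\pm$ is an $(n',c_0(n'/n)^2h)$-pair, with $c_0>0$ absolute.

If $\sum e_k<\infty$, fix a large $n$ and let $n'\to\infty$. Then $I_{n'}\ge c_0(n'/n)^2/2$, contrary to Lemma 2.

If $\sum e_k=\infty$, take $k_0$ large and choose $k_0<k_1<\cdots$ with

$$
\epsilon^2/4\le\sum_{k_j<k\le k_{j+1}}e_k\le\epsilon^2/2 .
$$

Since $e_k\to0$, the construction applies between all consecutive scales $n_j=2^{k_j}$. Together with Lemmas 2 and 3, it gives

$$
\tfrac12c_0^{\,j}(n_j/n_0)^2\le I_{n_j}\le C_A\,n_j^2\,e^{-Aj\epsilon^2/8}.
$$

For $A$ large, this is false as $j\to\infty$. ∎

**Lemma 5.** *If $\Phi(\mathcal D_n)\to0$, then $\limsup w_n=1$. Dually, if $\Phi(\mathcal O_n)\to0$, then $\limsup v_n=1$.*

*Proof.* By Lemma 1, $\Phi(\mathcal O_n)\to1$, and hence $v_n\to0$. Lemmas 4 and 1 then give $\gamma>0$ and arbitrarily large $n$ with $\Phi^0_{\Lambda_{20n}}(\mathcal O_{2n})\ge2\gamma$. We consider only these $n$.

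Suppose, for a contradiction, that $w\le1-\alpha$ at all large scales, with $\alpha>0$. We will find an array of dual circuits whose free-energy cost is proportional to its area, and so exceeds what the boundary can supply.

Let $\lambda$ be a large power of two, and put $\ell=\lambda n$, $L=\lambda^3n$ and $\Lambda=\Lambda_{4L}$. The *cells* are the disjoint boxes $\Lambda_{2\ell}(y)$ with $y\in5\ell\mathbb Z^2\cap\Lambda_{L/2}$. Their number $M\ge c\lambda^4$ does not depend on $n$. Put $\mathcal D=\bigcap_y\mathcal D_\ell(y)$.

The *candidates* of a cell are the points $z\in y+50n\mathbb Z^2$ with $|z-y|_\infty\le\ell/2$. There are at least $c\lambda^2$ of them. A candidate is a *seed* if

$$
\phi^0_{\Lambda_{20n}(z)}\big(\mathcal O_{2n}(z)\big)\ge\gamma .
$$

Candidates are seeds independently, each with probability at least $\gamma$.

*Step 1: choice of the fields.* By Eq. (9) and positive association,

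$$
\Phi^0_\Lambda(\mathcal D)\ge P_0:=\alpha^{(2\log_2\lambda+2)M}.
$$

The probability that more than half of the cells have no seed is at most $2^M(1-\gamma)^{c\lambda^2M/2}$. Fix $\lambda$ so large that this is at most $P_0/8$ and that $M\ge96\lambda^3$.

Put $Y_z=-\ln\phi^0_{\Lambda_{4\ell}(z)}(\mathcal O_n(z))$ and $\epsilon=P_0/(200\lambda^3)$. Choose $\kappa\ge0$, which may depend on $n$, such that

$$
\mathbb P(Y_0>\kappa)\le\epsilon\le\mathbb P(Y_0\ge\kappa).
$$

Place $24\lambda^3$ points at spacing $n$ on the square $|z|_\infty=3L$. Their events $\mathcal O_n(z)$ together imply $\mathcal O_{2L}$, so $W_L$ is at most the sum of their $Y_z$. With probability at least $P_0/2-P_0/8-P_0/8$, the fields therefore satisfy

$$
\phi^0_\Lambda(\mathcal D)\ge P_0/2,\qquad W_L\le24\lambda^3\kappa,\qquad\text{at least half of the cells have a seed.} \tag{14}
$$

*Step 2: lowering the fields.* Let $\mathcal L$ be the event that $Y_z\ge\kappa$ for every candidate $z$. It is decreasing and depends only on the fields in $\Lambda_L$. By Harris' inequality, its probability is bounded below independently of $n$, and conditioning on it lowers the fields stochastically.

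By Strassen's theorem [17], we can couple $\eta$ to fields $\eta^-\le\eta$ that have the conditioned law and equal $\eta$ outside $\Lambda_L$. In particular $W_L$ is unchanged.

Let $\mu$ and $\nu$ be the free and wired measures on $\Lambda$ with fields $\eta^-$. The lower bound on $\mathbb P(\mathcal L)$ and the hypothesis imply that, in probability as $n\to\infty$,

$$
\nu(\mathcal D)\to0,\qquad \nu(\mathcal O_n(z))\to1\quad\text{for every candidate }z .
$$

We may thus fix a realization in which Eq. (14) holds, $\nu(\mathcal D)$ is as small as we wish, and every $\nu(\mathcal O_n(z))\ge1/2$.

Select one seed $z_i$ in each of $k\ge M/2$ cells, and define the increasing functions

$$
f_i=\exp\sum_{x\in\Lambda_{20n}(z_i)}(\eta_x-\eta^-_x)\psi_x .
$$

Weighting a measure by $f_i$ restores the original fields around $z_i$.

*Step 3: the cost of one seed.* Let $\mu_i$ be the free measure on the $i$th cell with fields $\eta^-$. Then $\mu_i=\nu(\,\cdot\mid E)$ on the cell, where $E$ is the decreasing event that everything in $\Lambda$ outside the cell is closed. Let $\nu'$ be $\nu$ weighted by $f_i$ and normalized.

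Since $z_i$ is a seed, $\nu'(\mathcal O_{2n}(z_i)\mid E)\ge\gamma$. Hence

$$
\begin{aligned}
\gamma\,\nu'(E)&\le\nu'\big(E\mid\mathcal O_{2n}(z_i)\big)
\le\nu'\big(E\mid\Lambda_{2n}(z_i)\text{ open}\big)\\
&\le\nu\big(E\mid\Lambda_{2n}(z_i)\text{ open}\big)
\le\nu\big(E\mid\mathcal O_n(z_i)\big)
=\nu(E)\,\frac{\mu_i(\mathcal O_n(z_i))}{\nu(\mathcal O_n(z_i))}.
\end{aligned}
$$

The second inequality is Eq. (8), and the third is monotonicity in the fields. The fourth holds because $\mathcal O_n(z_i)$ depends only on $\Lambda_{2n}(z_i)$.

The cell lies in $\Lambda_{4\ell}(z_i)$, so $\mu_i(\mathcal O_n(z_i))\le e^{-\kappa}$. Since $\nu'(E)/\nu(E)=\mu_i(f_i)/\nu(f_i)$, we obtain

$$
\frac{\mu_i(f_i)}{\nu(f_i)}\le\frac{2e^{-\kappa}}{\gamma}. \tag{15}
$$

*Step 4: all seeds together.* Put $f=\prod_if_i$. Equation (7), applied in each cell in turn, gives

$$
\mu(f\mathbf 1_{\mathcal D})\le\mu(\mathcal D)\prod_i\mu_i(f_i).
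$$

Under $\mu$, the event $\mathcal O_{2L}$ has probability at least $e^{-W_L}$ whatever happens in $\Lambda_L$. So Eq. (7) and positive association also give

$$
\mu(\mathcal D)\le e^{W_L}\nu(\mathcal D),\qquad \mu(f)\ge e^{-W_L}\prod_i\nu(f_i).
$$

The measure $\mu$ weighted by $f$ has fields at most $\eta$, and $\mathcal D$ is decreasing. Combining these facts with Eqs. (14) and (15),

$$
\frac{P_0}{2}\le\frac{\mu(f\mathbf 1_{\mathcal D})}{\mu(f)}
\le e^{48\lambda^3\kappa}\Big(\frac{2e^{-\kappa}}{\gamma}\Big)^k\nu(\mathcal D)
\le\Big(\frac2\gamma\Big)^M\nu(\mathcal D).
$$

The last step uses $k\ge48\lambda^3$. As $P_0$, $\gamma$ and $M$ do not depend on $n$, this contradicts the smallness of $\nu(\mathcal D)$.

Every property used has its dual. The second statement follows by the same steps, with the fields raised instead of lowered. ∎

*Proof of Theorem 1.* Finite-volume averages are continuous in $(T,\mathcal P)$. For an increasing local function of the open sites and active bonds, the infinite-volume average lies between the free and wired averages in any large box. At the given point these two bounds have the same limit, by Lemma 2. So all such local averages are continuous there.

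This covers $q$. It also covers the nearest-neighbor correlation, because a bond $xy$ is active with probability $\frac12(1-e^{-2\beta J})\langle S_xS_y+S_x^2S_y^2\rangle$.

By Eq. (6), $m$ is upper semicontinuous. It is therefore continuous wherever it vanishes.

Suppose now that $m>0$. By ergodicity an infinite cluster exists almost surely, so $\Phi(\mathcal D_n)\to0$. For any $\epsilon_0>0$, Lemmas 5 and 1 then give a scale $n$ with

$$
\Phi^0_{\Lambda_{10n}}(\mathcal O_n)>1-\epsilon_0 . \tag{16}
$$

This finite-volume inequality holds throughout a neighborhood of $(T,\mathcal P)$.

Call $z\in n\mathbb Z^2$ *bad* if $\mathcal O_n(z)$ fails. Consider any averaged measure whose domain contains $k$ disjoint boxes $\Lambda_{10n}(z)$. Their centers are all bad with probability at most $\epsilon_0^k$, by comparison with free measures and independence of the fields.

A dual path of diameter $R\gg n$ produces a path of at least $cR/n$ distinct bad points, with nearest-neighbor or diagonal steps. An absolute fraction of these points have disjoint boxes. For a small absolute $\epsilon_0$, counting paths shows that a given dual site is joined by a dual path to distance $R$ with probability at most $Ce^{-cR/n}$.

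A finite cluster of the origin that reaches $\partial\Lambda_R$ is surrounded by a dual circuit of diameter at least $R$. Summing over the place where this circuit crosses the positive horizontal axis gives

$$
0\le\Phi^1(0\leftrightarrow\partial\Lambda_R)-m\le C'e^{-c'R},
$$

uniformly in the neighborhood. Thus $m$ is a uniform limit of local averages, and is continuous at $(T,\mathcal P)$. In particular (O) persists.

Next suppose that $\Phi(\mathcal O_n)\to0$. The dual of Eq. (16) then holds in a neighborhood. The same counting shows that $\Phi^1(0\leftrightarrow\partial\Lambda_R)$ decays exponentially there. By Eq. (6), $m=0$ and (D) holds in that neighborhood.

Suppose instead that $\Phi(\mathcal O_n)\ge c>0$ for infinitely many powers of two. On $\mathcal O_n\cap\mathcal O_n((-n,0))$, one of the sites $(j,0)$ with $n\le j\le2n$ is connected to distance $3n$. Hence $\Phi(0\leftrightarrow\partial\Lambda_{3n})\ge c^2/(n+1)$. Such connections from $0$ and from $x\in\Lambda_n$, together with $\mathcal O_n$, join $0$ to $x$. Therefore

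$$
\Phi(0\leftrightarrow x)\ge c^5/(n+1)^2\qquad(x\in\Lambda_n).
$$

Each of the infinitely many shells $\Lambda_n\setminus\Lambda_{n/2}$ contributes a fixed amount to $\chi$, so $\chi=\infty$. Thus (D) is equivalent to $\Phi(\mathcal O_n)\to0$, and the trichotomy follows.

Finally, Eq. (7) bounds $\Phi^1_{\Lambda_{4R}}(\psi_0)-\Phi^0_{\Lambda_{4R}}(\psi_0)$ both by $1-\Phi^0_{\Lambda_{4R}}(\mathcal O_R)$ and by $1-\Phi^1_{\Lambda_{4R}}(\mathcal D_R)$. By the path counting above, the first bound is exponentially small in case (O) and the second in case (D). ∎

*Proof of Theorem 2.* Let $\Delta>3J$. Replacing each $S_x$ by $|S_x|$ shows that neighboring nonzero spins agree in a ground state. Every site with crystal field $-\Delta$ is occupied. The vacant set $B$ therefore consists of sites with crystal field $+\Delta$. Relative to the fully occupied state, its energy is

$$
J\big(4|B|-e(B)\big)-\Delta|B|,
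$$

where $e(B)$ is the number of bonds inside $B$.

Adding an adjacent $+\Delta$ site to $B$ changes this energy by at most $3J-\Delta<0$. So $B$ is a union of whole components of $+\Delta$ sites, and these components can be treated separately.

A component containing a cycle has at least as many bonds as sites, so it is vacant. A tree with $k$ sites costs $J-(\Delta-3J)k$, so it is occupied when $k<J/(\Delta-3J)$ and vacant when $k>J/(\Delta-3J)$.

Let $U_n$ consist of the $-\Delta$ sites and all $+\Delta$ components that are trees with at most $n$ sites. Let $\theta_n(p)$ be the probability that the origin lies in an infinite component of $U_n$. The rule defining $U_n$ has finite range, and occupied components that do not reach the boundary carry symmetric signs. Consequently

$$
m_0=\theta_n(p)\qquad\text{for}\qquad3+\frac1{n+1}<\frac\Delta J<3+\frac1n , \tag{17}
$$

where $n=0$ means $\Delta>4J$. At $\Delta/J=3+1/n$, the value of $m_0$ lies between $\theta_{n-1}$ and $\theta_n$.

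The set $U_0$ is ordinary site percolation, so $\theta_0(p)=0$ for $p\le p_c$ [18]. Taking the least $n$ with $\theta_n(p)>0$ proves the general statement.

The set $U_1$ is obtained by filling every vacancy that has four occupied neighbors. This rule is monotone. It is also an *essential enhancement*, meaning that one application can create a doubly infinite path where none existed. To see this, occupy $(0,\pm1)$ and the horizontal axis except for the origin.

For site percolation on $\mathbb Z^2$, every finite-range essential enhancement strictly lowers the threshold [19]. Hence there is $p_1<p_c$ with $\theta_1(p)>0$ for all $p>p_1$. ∎

These results can now be compared with the renormalization-group phase diagram of Ref. [5]. At positive temperature, Theorem 1 confirms the absence of first-order transitions, on the square lattice itself and for general distributions. It also excludes the first-order line inside the ordered phase that mean-field theory predicts.

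At zero temperature the square lattice behaves differently from that approximation. As $p\uparrow p_c$, the threshold $(\Delta/J)_c$ stays equal to $4$ instead of diverging, and $m_0$ jumps there. The jump comes from finite groups of sites that all change state at the same value of $\Delta$. It involves no competition between bulk phases, so the domain argument of Ref. [4] does not address it.

## IV. Summary

At every positive temperature, an arbitrarily weak random crystal field makes both order parameters of the square-lattice BC model continuous. The ordered phase is open, and on its boundary the magnetization is zero and the susceptibility is infinite. At zero temperature, the bimodal model has a first-order transition on an interval of concentrations ending at $p_c$.

The proof of Theorem 1 uses only $a>0$ and $b>2$ in Eq. (4). It therefore also covers the Blume-Emery-Griffiths model, with the extra term $-K\sum S_x^2S_y^2$, when $-\ln\cosh\beta J<\beta K<\beta J$. In that case $a=e^{\beta(J-K)}-1$ and $ab=e^{2\beta J}-1$.

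The argument gives no rate at which $m$ vanishes, and it does not show that the set (C) is only a curve. The Ising exponents suggested in Refs. [5,6] remain unproved.
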